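\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ed{\mathrm{d}}
\def\I{\mathcal I}
\def\R{\mathbb R}
\def\W{\wedge}
\def\lbb{[\![}
\def\rbb{]\!]}

\title[Obstructions to Special B\"acklund Transformations]{Obstructions to Special B\"acklund Transformations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Hu found restrictions on the pairs of hyperbolic Euler-Lagrange systems that can be related by a special rank-$1$ B\"acklund transformation. His proofs use computer algebra. We derive his three main obstruction results by hand from one pair of identities between $2$-forms. For Type IIa the conclusion improves from $z_{xy}=F(x,y,z,z_x,z_y)$ to $z_{xy}=F(x,y,z)$.
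\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A B\"acklund transformation produces solutions of one PDE from solutions of another through the integration of ODEs. We are interested in what its existence forces on the two PDEs.

\subsection{An Example}\label{moutard}
For any function $w(x,y)$, the classical Moutard transformation
\[
\bar z_x=z_x+w_x(z+\bar z),\qquad \bar z_y=-z_y-w_y(z-\bar z)
\]
relates the equations
\[
z_{xy}=F:=(w_xw_y-w_{xy})z,\qquad \bar z_{xy}=\bar F:=(w_xw_y+w_{xy})\bar z .
\]
The first equation is encoded by the forms
\begin{equation}\label{fgordon}
\begin{gathered}
\theta=\ed z-p\,\ed x-q\,\ed y,\\
\Omega_1=\ed x\W(\ed p-F\ed y),\qquad \Omega_2=\ed y\W(\ed q-F\ed x),
\end{gathered}
\end{equation}
and the second by their barred versions. Substituting the transformation gives
\[
\bar\Omega_1-\Omega_1=w_x\,\ed x\W(\theta+\bar\theta),\qquad
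\bar\Omega_2+\Omega_2=-w_y\,\ed y\W(\theta-\bar\theta).
\]
We will see that every special B\"acklund transformation of Euler-Lagrange systems satisfies two identities of this shape, and that the obstructions follow by differentiating them.

\subsection{Geometric Formulations}
All objects are smooth and all considerations are local. We omit pull-back symbols and write $\lbb\cdots\rbb$ for the bundle spanned by the enclosed forms.

A \emph{hyperbolic Monge-Amp\`ere system} $(M^5,\I)$ is a differential ideal with algebraic generators
\[
\theta,\qquad\Omega_1=\omega^1\W\omega^2,\qquad\Omega_2=\omega^3\W\omega^4,
\]
where $(\theta,\omega^1,\ldots,\omega^4)$ is a coframing and $\theta$ is a contact form. Its \emph{characteristic systems} are $\lbb\theta,\omega^1,\omega^2\rbb$ and $\lbb\theta,\omega^3,\omega^4\rbb$. Bars will denote the corresponding objects of a second system. We define B\"acklund transformations in the form used in \cite[Section 2]{C02} and \cite[Section 3]{Hu19}.

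\begin{Def}\label{BT}
A submanifold $N^6\subset M\times\bar M$, with projections $\pi$ and $\bar\pi$, is a \emph{rank-$1$ B\"acklund transformation} if
\begin{enumerate}[\quad(1)]
\item $(\theta,\bar\theta,\omega^1,\ldots,\omega^4)$ and $(\theta,\bar\theta,\bar\omega^1,\ldots,\bar\omega^4)$ are coframings of $N$;
\item $\lbb\Omega_1,\Omega_2\rbb\equiv\lbb\bar\Omega_1,\bar\Omega_2\rbb\equiv\lbb\ed\theta,\ed\bar\theta\rbb \mod\theta,\bar\theta$.
\end{enumerate}
It is \emph{special} if the two roots $\lambda$ of $(\ed\bar\theta+\lambda\,\ed\theta)^2\equiv0 \bmod\theta,\bar\theta$ add up to zero.
\end{Def}

In the notation of \cite{Hu19}, the ratio of these roots is $\epsilon\mu^4$, and `special' means $\mu=1$, $\epsilon=-1$.

\subsection{Obstructions to Existence}
A hyperbolic Euler-Lagrange system has a $2\times2$ matrix invariant $S_1$. It is \emph{positive}, \emph{negative} or \emph{degenerate} according to the sign of $\det S_1$ (Section \ref{inv}). Hu \cite{Hu19} sorts the special transformations between such systems into Types I, IIa, IIb and III; the definitions are recalled in Section \ref{special}.

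Call a point of $N$ \emph{flat} if $S_1$ and $\bar S_1$ both vanish on a neighborhood of it, and \emph{regular} if it is not on the boundary of the set of flat points. The regular points form a dense open set. In the real analytic case, every point is regular.

\begin{theorem}\label{main}
Let $N$ be a special rank-$1$ B\"acklund transformation between two hyperbolic Euler-Lagrange systems.
\begin{enumerate}[\bf(A)]
\item If $N$ has Type I, then one system is positive and the other is negative.
\item If $N$ has Type III, then the systems are not both degenerate.
\item If $N$ has Type IIa, then, near the image of any regular point, each system is contact equivalent to an equation $z_{xy}=F(x,y,z)$.
\item If $N$ has Type IIb, then, near the image of any point, each system has a characteristic system with a rank-$1$ integrable subsystem.
\end{enumerate}
\end{theorem}

These are Proposition 5.2 and Theorems 5.1 and 5.2 of \cite{Hu19}, except that $F$ is there allowed to depend on $z_x$ and $z_y$. Regularity is implicit in Hu's treatment of Type IIa, which takes each of $S_1,\bar S_1$ to be either nonzero or locally zero. It cannot be omitted: Section \ref{example} gives a smooth example in which even the weaker conclusion fails at a non-regular point.

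Hu's proofs lift $N$ to an integral manifold of a Pfaffian system on the product of two $G$-structure bundles and a parameter space. The torsion of this system is then computed with Maple, and each of Types IIa and IIb requires its own further reduction and computation. We stay on $N$ and differentiate $\Omega_1,\Omega_2$ instead of a coframing. The pseudo-connection forms then disappear, and a single argument (Proposition \ref{integral}) handles both kinds of Type II.

Several ingredients are due to others. The structure equations and the normalization in Lemma \ref{normalize} come from Bryant, Griffiths and Grossman \cite{BGG}. Our $2$-form $\Sigma$ is the skew version of their tensor $S_1$, written out in \cite[Section 2]{Hu25}. Working on $N$ modulo the two contact forms goes back to Clelland \cite{C02}, whose torsion vectors $[C_1\ C_2]$ and $[C_3\ C_4]$ play the role of our $\sigma$ and $\tau$. Lemma \ref{coords} is a variational refinement of a well-known criterion; see \cite[Section 3.1]{CI13} and \cite[Proposition 2.4]{Hu19}. The statements in Proposition \ref{relations} are Hu's. No result of \cite{Hu19} is used in our proofs.

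\section{First Monge-Amp\`ere Invariants}\label{inv}

By \cite[Section 2.1]{BGG}, a hyperbolic Monge-Amp\`ere system is locally \emph{Euler-Lagrange} if and only if it has coframings, called \emph{$1$-adapted}, that satisfy
\begin{equation}\label{streq}
\begin{aligned}
\ed\theta&=-\phi_0\W\theta+\Omega_1+\Omega_2,\\
\ed\omega^1&=-\phi_1\W\omega^1-\phi_2\W\omega^2+\theta\W(V_1\omega^3+V_2\omega^4),\\
\ed\omega^2&=-\phi_3\W\omega^1-\phi_4\W\omega^2+\theta\W(V_3\omega^3+V_4\omega^4),\\
\ed\omega^3&=-\phi_5\W\omega^3-\phi_6\W\omega^4+\theta\W(V_2\omega^2-V_4\omega^1),\\
\ed\omega^4&=-\phi_7\W\omega^3-\phi_8\W\omega^4+\theta\W(V_3\omega^1-V_1\omega^2),
\end{aligned}
\end{equation}
with $\phi_0=\phi_1+\phi_4=\phi_5+\phi_8$. As in \cite{Hu19}, this serves as the definition. Put
\[
S_1=\begin{pmatrix}V_1&V_2\\V_3&V_4\end{pmatrix},\qquad
K_1=\lbb\omega^1,\omega^2\rbb,\qquad K_2=\lbb\omega^3,\omega^4\rbb .
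\]
The changes of $1$-adapted coframing are generated by the interchange of $(\omega^1,\omega^2)$ with $(\omega^3,\omega^4)$, and by all changes that preserve $K_1,K_2$ and multiply $\theta,\Omega_1,\Omega_2$ by a common nonvanishing function.

From \eqref{streq} we get
\begin{equation}\label{dOmega}
\ed\Omega_1=-\phi_0\W\Omega_1+\theta\W\Sigma,\qquad
\ed\Omega_2=-\phi_0\W\Omega_2-\theta\W\Sigma,
\end{equation}
where
\begin{equation}\label{Sigma}
\Sigma=\omega^1\W(V_3\omega^3+V_4\omega^4)-\omega^2\W(V_1\omega^3+V_2\omega^4).
\end{equation}
Equations \eqref{dOmega} determine $\Sigma$ as a section of $K_1\W K_2$. So $\Sigma$ changes sign under the interchange and is otherwise independent of the coframing. Since $\Sigma\W\Sigma=-2\det(S_1)\,\Omega_1\W\Omega_2$, the sign of $\det S_1$ is an invariant.

\begin{lemma}\label{normalize}
The $1$-adapted coframing can be rescaled so that
\begin{equation}\label{normal}
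\ed\theta=\Omega_1+\Omega_2,\qquad \ed\Omega_1=\theta\W\Sigma=-\ed\Omega_2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dOmega}, the identity $\ed^2\theta=0$ reads $\ed\phi_0\W\theta=0$, so $\ed\phi_0=\gamma\W\theta$ for some $\gamma$. Differentiating gives $\gamma\W\ed\theta\equiv0\bmod\theta$. As $\theta$ is a contact form, $\gamma\equiv0\bmod\theta$, and so $\phi_0$ is closed. Write $\phi_0=\ed\lambda/\lambda$ and multiply $\theta,\omega^2,\omega^4$ by $\lambda$.
\end{proof}

From now on, both systems are normalized in this way. Rescaling by a constant preserves \eqref{normal}.

\begin{lemma}\label{coords}
If $K_1$ and $K_2$ have nonvanishing exact sections $\ed x$ and $\ed y$, respectively, then the system is contact equivalent to an equation $z_{xy}=F(x,y,z)$.
\end{lemma}

\begin{proof}
We have $\Omega_1\W\ed x=\Omega_2\W\ed y=0$, so $\ed\theta\W\ed x\W\ed y=0$. Thus $\theta$ is closed on the level sets of $(x,y)$, and we may write $\theta=\ed z-p\,\ed x-q\,\ed y$. By the contact condition, $x,y,z,p,q$ are coordinates. The $2$-form
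\[
\Omega_1-\ed x\W\ed p=\ed y\W\ed q-\Omega_2
\]
is divisible by both $\ed x$ and $\ed y$, so it equals $-F\,\ed x\W\ed y$ for some $F$. This gives \eqref{fgordon}. Finally, $\theta\W\ed\Omega_1=0$ says that $\ed F\W\ed x\W\ed y\W\ed z=0$.
\end{proof}

\section{The B\"acklund Identities}\label{identities}

Let $N$ be a special rank-$1$ B\"acklund transformation between two hyperbolic Euler-Lagrange systems, and put $\theta_\pm=\theta\pm\bar\theta$. In this section and the next, $\equiv$ denotes congruence modulo $\theta,\bar\theta$.

\begin{Prop}\label{form}
After ordering $\bar\Omega_1,\bar\Omega_2$ suitably and rescaling $\bar\theta,\bar\Omega_1,\bar\Omega_2$ by a constant, we have
\begin{equation}\label{basic}
\bar\Omega_1-\Omega_1=\sigma\W\theta_+,\qquad \bar\Omega_2+\Omega_2=-\tau\W\theta_-
\end{equation}
for some sections $\sigma$ of $K_1$ and $\tau$ of $K_2$ over $N$.
\end{Prop}

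\begin{proof}
The decomposable elements of $\lbb\Omega_1,\Omega_2\rbb$ are the multiples of $\Omega_1$ and of $\Omega_2$. Hence, in a suitable order, $\bar\Omega_i\equiv f_i\Omega_i$ with $f_i\neq0$. The roots in Definition \ref{BT} are $-f_1$ and $-f_2$, so $f_1=-f_2=:f$. Since $\bar K_i\equiv K_i$, we can write
\begin{align*}
\bar\Omega_1&=f\Omega_1+\rho\W\theta+\bar\rho\W\bar\theta+h\,\theta\W\bar\theta,\\
\bar\Omega_2&=-f\Omega_2+\kappa\W\theta+\bar\kappa\W\bar\theta+k\,\theta\W\bar\theta,
\end{align*}
with $\rho,\bar\rho$ in $K_1$ and $\kappa,\bar\kappa$ in $K_2$. Differentiate, using $\ed\Omega_i\equiv\ed\bar\Omega_i\equiv0$ and $\ed\bar\theta\equiv f(\Omega_1-\Omega_2)$:
\[
\ed f\W\Omega_1\equiv(\rho-f\bar\rho)\W\Omega_2,\qquad
\ed f\W\Omega_2\equiv-(\kappa+f\bar\kappa)\W\Omega_1 .
\]
In each congruence, one side lies in $\Omega_1\W K_2$ and the other in $K_1\W\Omega_2$, so both sides vanish. Therefore $\rho=f\bar\rho$, $\kappa=-f\bar\kappa$, and $\ed f=m\theta+\bar m\bar\theta$ for some functions $m,\bar m$. Then $0=\ed^2f\equiv m\,\ed\theta+\bar m\,\ed\bar\theta$ forces $m=\bar m=0$.

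So $f$ is constant, and we rescale to make $f=1$. With $\sigma=\rho$ and $\tau=-\kappa$, we obtain \eqref{basic} up to the terms in $h$ and $k$. These vanish, because
\[
0=\bar\Omega_1\W\bar\Omega_1=2h\,\Omega_1\W\theta\W\bar\theta,\qquad
0=\bar\Omega_2\W\bar\Omega_2=-2k\,\Omega_2\W\theta\W\bar\theta.\qedhere
\]
\end{proof}

\begin{corollary}
On $N$ we have
\begin{align}
\bar\theta\W\bar\Sigma-\theta\W\Sigma&=\ed\sigma\W\theta_++\sigma\W\tau\W\theta_-,\label{dsigma}\\
\bar\theta\W\bar\Sigma+\theta\W\Sigma&=\ed\tau\W\theta_--\sigma\W\tau\W\theta_+,\label{dtau}\\
\Sigma+\bar\Sigma&\equiv-2\,\sigma\W\tau.\label{sum}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{normal} and \eqref{basic},
\[
\ed\theta_+=\Omega_1+\bar\Omega_1-\tau\W\theta_-,\qquad
\ed\theta_-=\Omega_2-\bar\Omega_2-\sigma\W\theta_+ .
\]
By \eqref{basic} again, $\sigma\W\bar\Omega_1=\sigma\W\Omega_1=0$ and $\tau\W\bar\Omega_2=-\tau\W\Omega_2=0$. Hence
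\[
\sigma\W\ed\theta_+=-\sigma\W\tau\W\theta_-,\qquad \tau\W\ed\theta_-=\sigma\W\tau\W\theta_+ .
\]
Differentiating \eqref{basic} now gives \eqref{dsigma} and \eqref{dtau}. For \eqref{sum}, wedge \eqref{dtau} with $\theta_-$ and use
$\theta_-\W\theta=\theta_-\W\bar\theta=\frac12\theta_-\W\theta_+=\theta\W\bar\theta$.
\end{proof}

\section{The Four Types}\label{special}

A \emph{refined frame} consists of bases $(\alpha_1,\alpha_2)$ of $K_1$ and $(\alpha_3,\alpha_4)$ of $K_2$ over $N$ such that
\[
\Omega_1=\alpha_1\W\alpha_2,\qquad \Omega_2=\alpha_3\W\alpha_4,\qquad \sigma=s\alpha_1,\qquad\tau=t\alpha_3
\]
for some functions $s,t$. Such frames exist near each point of a dense open set. By \eqref{basic}, the forms
\begin{equation}\label{beta}
\beta_1=\alpha_1,\qquad\beta_2=\alpha_2+s\theta_+,\qquad\beta_3=\alpha_3,\qquad\beta_4=-\alpha_4-t\theta_-
\end{equation}
satisfy $\beta_1\W\beta_2=\bar\Omega_1$ and $\beta_3\W\beta_4=\bar\Omega_2$. So they give bases of $\bar K_1$ and $\bar K_2$. From now on, $S_1=(V_i)$ and $\bar S_1=(W_i)$ denote the coefficients, as in \eqref{Sigma}, of $\Sigma$ in the $\alpha_i$ and of $\bar\Sigma$ in the $\beta_i$.

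\begin{Def}
We say that $N$ has one of the following types if it carries a refined frame satisfying the stated conditions everywhere.
\[
\begin{array}{ll}
\textbf{Type I:}&V_2=0,\quad V_1V_4\neq0;\\
\textbf{Type IIa:}&V_2=0,\quad V_1=V_4=0;\\
\textbf{Type IIb:}&V_2=0,\quad V_1V_4=0,\quad (V_1,V_4)\neq(0,0);\\
\textbf{Type III:}&V_2\neq0.
\end{array}
\]
\end{Def}

\begin{remark}
These are the types of \cite[Section 5]{Hu19}. There they are defined on a `$1$-refined lifting', which for a special transformation is a pair of $1$-adapted coframes $(\alpha_0,\ldots,\alpha_4)$, $(\beta_0,\ldots,\beta_4)$ along $N$ obeying \eqref{beta}, with $\alpha_0\pm\beta_0$ in place of $\theta_\pm$. Order the $\Omega_i$ as the lifting does. The congruence $\beta_1\W\beta_2\equiv\alpha_1\W\alpha_2$ shows that $(\alpha_0,\beta_0)=\lambda(\theta,\bar\theta)$ for a single function $\lambda$. Dividing the forms of even index by $\lambda$ yields a refined frame, and this does not affect which $V_i$ vanish.
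\end{remark}

\begin{Prop}\label{relations}
In a refined frame,
\begin{equation}\label{VW}
W_1=-V_1,\qquad W_2=V_2,\qquad W_4=V_4,\qquad V_3+W_3=-2st.
\end{equation}
Moreover, if $st=0$ on an open set, then all points of that set are flat.
\end{Prop}

\begin{proof}
By \eqref{beta}, $(\beta_1,\beta_2,\beta_3,\beta_4)\equiv(\alpha_1,\alpha_2,\alpha_3,-\alpha_4)$, so \eqref{VW} is \eqref{sum} in components.

If $\sigma$ or $\tau$ vanishes on an open set, then \eqref{dsigma} or \eqref{dtau} gives $\bar\theta\W\bar\Sigma=\pm\theta\W\Sigma$ there. Wedging with $\bar\theta$ and with $\theta$ shows that $\Sigma=\bar\Sigma=0$ there. An open set on which $st=0$ is densely covered by such open sets, and continuity finishes the proof.
\end{proof}

\subsection{Types I and III}
By \eqref{VW},
\[
\det S_1+\det\bar S_1=-V_2(V_3+W_3)=2st\,V_2 .
\]

\begin{proof}[Proof of Theorem \ref{main}, {\rm(A)} and {\rm(B)}]
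In Type I, this gives $\det\bar S_1=-\det S_1=-V_1V_4\neq0$. In Type III there are no flat points, so $st\neq0$ on a dense set. On that set the two determinants cannot both vanish.
\end{proof}

\subsection{Type II}

\begin{Prop}\label{integral}
Suppose that $N$ has a refined frame and no flat points.
\begin{enumerate}[\bf i.]
\item If $V_2=V_4=0$ on $N$, then $K_2$ and $\bar K_2$ have nonvanishing exact sections, on $M$ and $\bar M$ respectively, near the images of any point.
\item If $V_1=V_2=0$ on $N$, then the same holds for $K_1$ and $\bar K_1$.
\end{enumerate}
\end{Prop}

\begin{proof}
In case {\bf i}, \eqref{VW} gives $W_2=W_4=0$. Hence $\alpha_3\W\Sigma=\alpha_3\W\bar\Sigma=0$, and wedging \eqref{dtau} with $\tau=t\alpha_3$ leaves
\begin{equation}\label{key}
\tau\W\ed\tau\W\theta_-=0 .
\end{equation}

Consider a point at which $st\neq0$. By \eqref{VW}, $\Sigma$ or $\bar\Sigma$ is nonzero there. Suppose that $\Sigma$ is; otherwise, use $\bar M$ in place of $M$. On $M$, write $\Sigma=\omega^1\W\xi_1+\omega^2\W\xi_2$ with $\xi_1,\xi_2$ sections of $K_2$. From $\tau\W\Sigma=0$ we get $\tau\W\xi_1=\tau\W\xi_2=0$. So, near our point, $\tau$ is a nonzero multiple of a $1$-form $\xi$ \emph{pulled back from $M$}, and \eqref{key} becomes $\xi\W\ed\xi\W\theta_-=0$. A nonzero vector tangent to a fiber of $\pi$ annihilates $\xi\W\ed\xi$ but not $\theta_-$. Contracting with it gives $\xi\W\ed\xi=0$.

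Thus $\alpha_3\W\ed\alpha_3=0$ wherever $st\neq0$. This set is dense by Proposition \ref{relations}, so the equation holds on all of $N$. By the Frobenius theorem, $\alpha_3=\beta_3$ is locally a multiple of some $\ed y$. Since $\ed y$ lies in both $K_2$ and $\bar K_2$, the function $y$ is constant along the fibers of both projections. It therefore descends to $M$ and to $\bar M$.

In case {\bf ii}, we have $\alpha_1\W\Sigma=\alpha_1\W\bar\Sigma=0$, and \eqref{dsigma} gives $\sigma\W\ed\sigma\W\theta_+=0$. The same argument applies with $K_1$ and $K_2$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(C)} and {\rm(D)}]
In Type IIb there are no flat points. Near each point, one of $V_1,V_4$ is nonzero, so the other vanishes identically. One case of Proposition \ref{integral} then applies and gives (D).

In Type IIa, a regular point either is flat or has a neighborhood without flat points. In the first situation, \eqref{streq} shows that $K_1,K_2,\bar K_1,\bar K_2$ are Frobenius systems. In the second, both cases of Proposition \ref{integral} apply. Either way, both systems satisfy the hypothesis of Lemma \ref{coords}, which gives (C).
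\end{proof}

\section{An Example of Type IIa}\label{example}

This section is not needed for the proof of Theorem \ref{main}. It shows that (C) can fail at a non-regular point, even if $F$ may depend on $z_x$ and $z_y$. We glue together Moutard transformations written in different contact coordinates.

Take disjoint compact intervals $I_n\subset(0,1)$ shrinking to $0$. Choose smooth functions $\chi(x)$ and $e(x)$, vanishing to infinite order at $0$, as follows. The function $\chi$ vanishes outside $\bigcup I_n$, but not identically on any $I_n$. The function $e$ equals a constant $e_n$ near $I_n$, and the $e_n$ are distinct. On $M=\R^5$, with $\theta=\ed z-p\,\ed x-q\,\ed y$, put
\begin{gather*}
Y=y+eq,\qquad Z=z+\tfrac12eq^2,\qquad \eta=\ed y+e\,\ed q,\qquad F=\chi'(\chi Y-1)Z,\\
\Omega_1=\ed x\W(\ed p-F\eta),\qquad\Omega_2=\eta\W(\ed q-F\ed x).
\end{gather*}
Define $\bar M$ in the same way, with $-e$ in place of $e$ and with $\bar F=\chi'(\chi\bar Y+1)\bar Z$. Let $N$ be the submanifold defined near the origin by
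\[
\bar x=x,\qquad\bar Y=Y,\qquad\bar p=p+\chi'Y(Z+\bar Z),\qquad\bar q=-q-\chi(Z-\bar Z).
\]

Where $e$ is locally constant, $(x,Y,Z,p,q)$ are contact coordinates, and $N$ is the transformation of Section \ref{moutard} with $w=\chi(x)Y$. Where $\chi$ is locally zero, $N$ is the transformation with $w=0$ in the original coordinates. These two cases cover $\{x\neq0\}$. By continuity, $N$ is a special rank-$1$ B\"acklund transformation of Euler-Lagrange systems near the origin. It has the refined frame
\[
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(\ed x,\ \ed p-F\eta,\ \eta,\ \ed q-F\ed x),
\]
in which $\Sigma=-F_z\,\alpha_1\W\alpha_3$. So $N$ has Type IIa.

Suppose that $u$ is a function on a small box around the origin of $M$, with $\ed u$ in the characteristic system $\lbb\theta,\eta,\ed q-F\ed x\rbb$. Then $u$ is annihilated by the vector fields
\[
\partial_p,\qquad \partial_x+p\,\partial_z+F(\partial_q-e\,\partial_y-eq\,\partial_z),
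\]
and by their bracket $\partial_z$. Hence $u_x+F(u_q-eu_y)=0$. Differentiating in $z$ and using $F=F_zZ$, we get
\[
F_z(u_q-eu_y)=0,\qquad u_x=0 .
\]
So $u=u(y,q)$. For each large $n$, there is an $x\in I_n$ at which $F_z$ is nonzero, so $u_q=e_nu_y$. Two values of $n$ give $\ed u=0$.

For an equation $z_{xy}=F(x,y,z,z_x,z_y)$, however, each characteristic system contains $\ed x$ or $\ed y$. Thus $(M,\I)$ is not contact equivalent to such an equation near the origin.

\end{document}
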